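\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\J}{\mathcal J}

\title{Galois Groups of Exponential Polynomials\\ with Algebraic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
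\maketitle

\begin{abstract}
For an algebraic number $a$, consider the shifted exponential polynomials
\[
P_{n,a}(x)=\sum_{j=0}^n(a+j+1)(a+j+2)\cdots(a+n)\,x^j .
\]
Weinbaum showed that, for a fixed positive integer $a$, the Galois group over $\Q$ is $S_n$ for a density-one set of $n$. We prove that for every number field $K$ and every $a\in K$ other than $0,-1,-2,\dots$, the Galois group over $K$ is $S_n$ for all but finitely many $n$. Our methods are uniform in $a$. For instance, for large $n$ the group is $S_n$ for all positive rationals $a$ with numerator and denominator at most $\exp(n^c)$, and under the $abc$ conjecture the group over $\Q$ is $S_n$ for all positive rationals $a$.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} Primary 11R32; Secondary 11R09, 11N36.

\noindent\textit{Key words and phrases:} Galois groups, truncated exponential series, number fields, Newton polygons, product formula, sieve methods.

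\section{Introduction and outline}

Let $a$ be an algebraic number, write $(x)_j=x(x+1)\cdots(x+j-1)$, and set
\[
P_{n,a}(x)=\sum_{j=0}^nb_jx^j,\qquad b_j=(a+j+1)_{n-j}.
\]
Unless $a$ is a negative integer, $P_{n,a}=(a+1)_n\sum_{j\le n}x^j/(a+1)_j$. Up to a constant, it is then the degree-$n$ truncation of the shifted exponential series $\sum_j x^j/\Gamma(a+j+1)$.

For $a=0$, Schur \cite{schur} showed that the Galois group over $\Q$ is $A_n$ if $4\mid n$ and $S_n$ otherwise. Coleman \cite{coleman} gave a proof by Newton polygons. For positive integers $a$, Shorey and Tijdeman \cite{ST} restricted the possible factors. Bary-Soroker and Ben-Porath \cite{BB} conjectured that the group is then always $S_n$, and obtained this for almost all shifts when the degree is small compared with the shift. Answering a question of Katz and Rivin, Weinbaum \cite[Theorem~1.1]{W} proved that for each fixed positive integer $a$ the group is $S_n$ for a set of $n$ of density one. Fixed rational parameters have been treated for the related Laguerre polynomials by Filaseta and Lam \cite{FL} and by Hajir \cite{hajir}.

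We determine all algebraic shifts for which the group is eventually symmetric, over any number field.

\begin{theorem}\label{thm:fixed}
Let $K$ be a number field and let $a\in K\setminus\{0,-1,-2,\dots\}$. Then
\[
\Gal(P_{n,a}/K)=S_n\quad\text{for all but finitely many } n.
\]
\end{theorem}

Every excluded value is a true exception. For $a=0$ this follows from Schur's theorem, and $P_{n,-m}=x^mP_{n-m,0}$ for $n\ge m$.

Theorem~\ref{thm:fixed} follows from a result in which the shift may vary with $n$. Let $h$ denote the absolute logarithmic Weil height.

\begin{theorem}\label{thm:uniform}
For every number field $K$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and let $a\in K$ satisfy $h(a)\le n^c$. If $a$ is rational, assume that $a\ge -n/10$ and $a\notin\{0,-1,-2,\dots\}$. Then:
\begin{enumerate}
\item[(i)] $P_{n,a}$ is irreducible over $K$, and $\Gal(P_{n,a}/K)$ contains $A_n$;
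\item[(ii)] if $a$ is rational, then $\Gal(P_{n,a}/K)=S_n$;
\item[(iii)] if $a$ is irrational, then $\Gal(P_{n,a}/K)=S_n$ provided that $n$ also exceeds a bound depending only on the coset $a+\Z$.
\end{enumerate}
\end{theorem}

One would like to drop the bound on the height. We can do this only conditionally.

\begin{theorem}\label{thm:abc}
The $abc$ conjecture implies that there is an $n_0$ such that $\Gal(P_{n,a}/\Q)=S_n$ for all $n\ge n_0$ and all rational $a>0$.
\end{theorem}

Part (ii) of Theorem~\ref{thm:uniform}, and through it Theorem~\ref{thm:abc}, uses a result of the recent preprint \cite{AP}, quoted as Theorem~\ref{thm:AP} below. Theorem~\ref{thm:fixed} and parts (i) and (iii) do not depend on it. We give no values for the thresholds, and the conjecture of \cite{BB} is not settled here.

Section~\ref{sec:irr} proves irreducibility. Factors of small degree are excluded by applying the product formula to a high finite difference of partial sums of the series. The other factors are excluded by Newton polygons at carefully selected primes. Section~\ref{sec:prim} produces long cycles and deduces that the group contains $A_n$. Section~\ref{sec:disc} finds a large prime at which the discriminant has odd valuation. Unlike the signs and Legendre symbols used in \cite{W}, such a prime survives any fixed extension of the base field. Section~\ref{sec:abc} proves Theorem~\ref{thm:abc}.

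\subsection*{Conventions}
Until the end of Section~\ref{sec:disc} we take $K=\Q(a)$ and write $d=[K:\Q]$ and $G_{n,a}=\Gal(P_{n,a}/K)$. Implied constants may depend on $K$. The letter $\fp$ denotes a prime of $K$, and $p$ the rational prime below it. We normalize $v_\fp$ by $v_\fp(K^\times)=\Z$.

Let $\fd$ be the denominator ideal of $a$. The ideals $\fa_j=(a+j)\fd$ are integral and coprime to $\fd$. Put
\[
L=\log\Nm\fd+\sum_{\sigma:K\to\mathbb C}\log\max(|\sigma a|,n).
\]
Then $d\log n\le L\le d(h(a)+\log n)$, and $\log\Nm\fa_j\le L+d$ for $1\le j\le n$. Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
\begin{gathered}
n\text{ is large in terms of }K,\qquad L\le n^c,\\
\text{if }a\in\Q,\text{ then } a\ge -n/10\text{ and }a\notin\{0,-1,-2,\dots\}.
\end{gathered}
\end{equation}
We call $a$ \emph{small} if $L<\log n+C\log\log n$, and \emph{large} otherwise. The constants $c<1/10$ and $C$ depend only on $K$ and are chosen in Lemma~\ref{lem:prime}. Irrational shifts are large, and a fixed rational shift is eventually small. For rational $a$ we write $a=u/w$ in lowest terms with $w>0$, and we put $m_j=u+jw$.

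The Siegel--Walfisz theorem, the fundamental lemma of the sieve and the large sieve are used in their standard forms; see \cite[Chs.~5--7]{IK}.

\section{Irreducibility}\label{sec:irr}

The goal of this section is the following.

\begin{theorem}\label{thm:irr}
Under \eqref{H}, the polynomial $P_{n,a}$ is irreducible over $K$.
\end{theorem}

The proof has three steps:
\begin{enumerate}
\item Every factor has degree $k>n/L^2$.
\item For such $k$, one of the last $k$ ideals $\fa_j$ has a prime factor outside a certain exceptional set.
\item The Newton polygon at this prime leaves no room for a factor of degree $k$.
\end{enumerate}

\subsection{Newton Polygons}
At a prime dividing $\fd$, all roots of $P_{n,a}$ have the same valuation as $a$. For $\fp\nmid\fd$, put
\[
V_j=v_\fp\bigl((a+1)_j\bigr),\qquad\text{so that}\qquad v_\fp(b_j)=V_n-V_j.
\]
The valuations of the roots are the slopes of the upper convex hull of the points $(j,V_j)$, $0\le j\le n$. We call this hull \emph{the polygon at $\fp$}. An index $1\le j\le n$ with $\fp\mid\fa_j$ is a \emph{jump}. The jumps are consecutive members of one residue class modulo $p$, and every edge of positive slope ends at a jump.

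The next lemma is the argument of \cite[\S3.2]{W} in our setting. It needs no bound on the height. Write $e_r(x)=\sum_{i\le r}x^i/i!$.

\begin{lemma}\label{lem:cycle}
Suppose that $j$ is a jump at $\fp$, that $p>\max(j,n-j)$, and that $v_\fp(\fa_j)$ is coprime to $j$. Then $P_{n,a}$ is separable and $G_{n,a}$ contains a $j$-cycle.
\end{lemma}

\begin{proof}
With $r=n-j$, we have $P_{n,a}\equiv r!\,x^je_r(x)\pmod\fp$. The polynomial $e_r$ is separable modulo $p$, because $e_r-e_r'=x^r/r!$ and $e_r(0)=1$. Hence $r$ of the roots are distinct units in the maximal unramified extension $K_\fp^{\mathrm{ur}}$.

Since $j$ is the only jump, the other $j$ roots have valuation $v_\fp(\fa_j)/j$. They are therefore conjugate over $K_\fp^{\mathrm{ur}}$, and each generates an extension of degree $j$. As $p\nmid j$, this extension is cyclic. A generator of its Galois group is the required cycle.
\end{proof}

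\subsection{There Are No Factors of Small Degree}
The following argument is of Pad\'e type. It is similar in spirit to work on global relations for Euler's factorial series; see \cite{MZ}.

\begin{proposition}\label{prop:degree}
Under \eqref{H}, every root $\alpha$ of $P_{n,a}$ satisfies $[K(\alpha):K]>n/L^2$.
\end{proposition}

\begin{proof}
Let $F=K(\alpha)$ and $k=[F:K]$, and suppose that $kL^2\le n$. Put $T_j=\alpha^j/(a+1)_j$, so that $T_0+\dots+T_n=0$. For $0\le j\le n$ define
\begin{equation}\label{eq:U}
U_j=\sum_{i\le j}\frac{T_i}{T_j}=-\sum_{j<i\le n}\frac{T_i}{T_j}
=\sum_{i=0}^j\frac{(a+j-i+1)_i}{\alpha^i}.
\end{equation}
These numbers satisfy $\alpha U_j=\alpha+(a+j)U_{j-1}$.

\emph{A nonzero difference.} Let $m=\lfloor(n-1)/2\rfloor$, and let $\Delta$ be the forward difference in $j$. Suppose that $\Delta^mU_m=\Delta^mU_{m+1}=0$. Then $U_j=f(j)$ for $m\le j\le 2m+1$, with $f$ a polynomial of degree less than $m$. The polynomial
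\[
\alpha f(x)-\alpha-(a+x)f(x-1)
\]
has degree at most $m$ and has $m+1$ zeros, so it vanishes. But it equals $-\alpha\ne0$ if $f=0$, and has degree $\deg f+1$ otherwise. Hence one of the two differences is nonzero; call it $\xi$. We estimate $\xi$ at every place $v$ of $F$, with $|\cdot|_v$ extending a standard absolute value of $\Q$.

\emph{A bound at every place.} We claim that there are real numbers $\theta_v$ such that
\begin{equation}\label{eq:linear}
\bigl|\log|(a+1)_j|_v-j\theta_v\bigr|\le B_v\qquad(0\le j\le n),
\end{equation}
where $B_v\ll L$ for finite $v$ and $B_v\ll n$ for infinite $v$.

For finite $v$ with $|a|_v>1$ this is clear. For other finite $v$, let $B_v$ be the maximum of $-\log|a+i|_v$ over $1\le i\le n$, which is at most $L+d$. For $0<t\le B_v$, the integers $i$ with $|a+i|_v\le e^{-t}$ form one residue class, say modulo $q_t$. Therefore
\[
-\log|(a+1)_j|_v=\int_0^{B_v}\#\{1\le i\le j:|a+i|_v\le e^{-t}\}\,dt
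\]
differs from $j\int_0^{B_v}dt/q_t$ by at most $B_v$.

For infinite $v$, put $Y=\max(|a|_v,n)$ and $\theta_v=\log Y$. Every factor of $|(a+1)_j|_v$ is at most $2Y$, and it is at least $Y/2$ if $|a|_v\ge2n$. If $|a|_v<2n$, the smallest factor is at least $e^{-L-d}$, because $\Nm\fa_i\ge1$. The other factors then have product at least $(j-1)!/2^{j-1}\ge Y^je^{-O(n)}$. This proves \eqref{eq:linear}.

According to the sign of $\log|\alpha|_v-\theta_v$, we have $|T_i/T_j|_v\le e^{2B_v}$ either whenever $i\le j$ or whenever $i\ge j$. The corresponding expression in \eqref{eq:U} gives
\begin{equation}\label{eq:crude}
\log|\xi|_v\le O(L)\quad(v\text{ finite}),\qquad \log|\xi|_v\le O(n)\quad(v\text{ infinite}).
\end{equation}

\emph{A better bound at most places.} Let $S$ be the set of rational primes lying below a finite place with $|\alpha|_v\ne1$. We have $|\alpha|_v\le\max(1,|a|_v)$ at finite places and $|\alpha|_v\le4\max(|a|_v,n)$ at infinite places. Thus $h(\alpha)\ll L$, and
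\begin{equation}\label{eq:S}
\sum_{p\in S}\log p\le 2[F:\Q]h(\alpha)\ll kL\le n/L.
\end{equation}
Let $v$ lie above $p\notin S$. Then $\alpha$ is a unit at $v$, so $a$ is integral at $v$, and $|\xi|_v\le1$.

If moreover $p$ splits completely in $K$, then $a\in\Z_p$. The terms with $i\ge m$ in the last sum of \eqref{eq:U} are then divisible by $m!$. For $j\ge m$, the remaining terms form a fixed polynomial in $j$ of degree less than $m$, which $\Delta^m$ annihilates. Hence $|\xi|_v\le|m!|_p$.

\emph{Conclusion.} Apply the product formula, with weights that sum to $1$ above each place of $\Q$. By \eqref{eq:crude} and \eqref{eq:S},
\[
\sum_{p\text{ split},\ p\notin S}v_p(m!)\log p\ll n+|S|L\ll n.
\]
For $p\le m$ we have $v_p(m!)\gg n/p$. Also, \eqref{eq:S} shows that the sum of $(\log p)/p$ over the primes $p>n/L$ in $S$ is bounded. It follows that
\[
\sum_{p\text{ split},\ n/L<p\le m}\frac{\log p}{p}\ll1.
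\]
The completely split primes have positive natural density, and $\log n\le L\le\sqrt n$. The left side is therefore $\gg\log L$, a contradiction for large $n$.
\end{proof}

\subsection{Finding a Suitable Prime}
Let $D$ be the discriminant of the primitive minimal polynomial of $a$ over $\Z$, so that $\log|D|\ll L$. If $p\nmid D$, that polynomial has no repeated root modulo $p$. Consequently,
\begin{equation}\label{eq:D}
\begin{gathered}
\text{for $p\nmid D$, each $\fa_j$ is divisible by at most one prime above $p$,}\\
\text{and such a prime has local degree one.}
\end{gathered}
\end{equation}
Let $\nu_p$ be the sum of the local degrees of the primes above $p$ that divide some $\fa_j$. Let $\Pi(y)$ be the set of primes dividing some positive integer in $(n-y,n]$.

\begin{lemma}\label{lem:count}
Assume \eqref{H}.
\begin{enumerate}
\item[(a)] If $\J\subseteq\{1,\dots,n\}$ has $M\ge2d$ elements, then
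\[
\sum_{j\in\J}\log\Nm\fa_j\ge(M-d)\bigl(L-d\log(n/M)-O(1)\bigr).
\]
\item[(b)] We have
\[
\sum_{p\le n}\frac{\nu_p\log p}p\le\log n+O\Bigl(1+\sum_{p\mid D}\frac{\log p}p\Bigr)\le\log n+O(\log L).
\]
\item[(c)] If $1\le k\le n/2$ and $y\ge k$, then $\sum_{p\in\Pi(y)}\log p\ll y\log(n/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), discard $d$ elements of $\J$, including one nearest to $-\sigma a$ for each $\sigma$. The product of the remaining $|\sigma a+j|$ is at least $(M-d)!/2^{M-d}$. It is also at least $(|\sigma a|/2)^{M-d}$ if $|\sigma a|\ge2n$. Now multiply over $\sigma$.

Part (b) follows from \eqref{eq:D} and Mertens' estimate $\sum_{\Nm\fp\le n}(\log\Nm\fp)/\Nm\fp=\log n+O(1)$.

In (c) we may take $y$ to be an integer not exceeding $n$. Each prime in $\Pi(y)$ is then at most $y$ or divides $\binom ny\le(en/y)^y$.
\end{proof}

Put $E=2L/\log n$. If $p>n^{2/3}$, then $v_\fp(\fa_j)\le E$ for $1\le j\le n$. The proof of the next lemma uses Erd\H{o}s's device of deleting, for each prime, the term most divisible by it (see \cite{ES}).

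\begin{lemma}\label{lem:prime}
The constants $c$ and $C$ can be chosen so that the following holds under \eqref{H}. Let $a$ be large, let $\ell$ be a prime, let $k$ be an integer with $n/L^2\le k\le n/2$, and put $Q=n/k$. Then there are an integer $j\in(n-k,n-3]$ and a prime $\fp\mid\fa_j$ such that
\begin{enumerate}
\item[(i)] $\ell\nmid j$, and $j$ has no divisor in $(Q-1,3E]$;
\item[(ii)] $p\notin\Pi(2k)$, and in particular $p>2k$;
\item[(iii)] $\fp^2\mid\fa_j$ or $p\notin\Pi(3Ek)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Let $\J$ be a set of integers in $(n-k,n-3]$ satisfying (i), to be specified below. For each $\fp$ above a prime of $\Pi(2k)$, choose $j_\fp\in\J$ maximizing $v_\fp(\fa_j)$. Let $\J'$ be obtained by deleting all these elements. Since $k>\sqrt n$, Lemma~\ref{lem:count}(c) gives
\begin{equation}\label{eq:deleted}
|\J\setminus\J'|\ll k\log Q/\log n.
\end{equation}
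For such $\fp$ and for $j\in\J'$ we have $v_\fp(\fa_j)\le v_\fp(j-j_\fp)$. By our supposition, any other prime factor of $\fa_j$ occurs to the first power and lies above $\Pi(3Ek)$. It occurs for only one $j$, since $p>2k$. Let $R(q)$ be the largest number of elements of $\J$ in a residue class modulo $q$. Then
\begin{equation}\label{eq:cheb}
\sum_{j\in\J'}\log\Nm\fa_j\le\sum_{p^i<k}\nu_pR(p^i)\log p+O(Ek\log Q).
\end{equation}
Let $A$ be a large constant.

\emph{Case 1: $E\ge A$.} In this case the implied constants are independent of $A$ and $c$. Let $\J$ consist of all integers in $(n-k,n-3]$ satisfying (i). Consider the products $j=ss'$, where $s\le\min(Q-1,E)$, $\ell\nmid s$, and $s'$ has no prime factor up to $3E$. Such a representation is unique, and every divisor of $j$ up to $3E$ divides $s$.

For small $c$, the fundamental lemma of the sieve gives $\gg k/(s\log E)$ products in our interval for each $s$. If $\ell\le3E$, none is divisible by $\ell$. Otherwise at most $k/(3E)+1$ of all the products are, which is negligible for large $A$. Summing over $s$, we get
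\[
|\J|\gg\delta k,\qquad\text{where }\delta=\min(1,\log Q/\log E).
\]
Note that $\delta\gg1/\log E$ and $(\log Q)/\delta=\max(\log Q,\log E)\le2c\log n$. By \eqref{eq:deleted}, $|\J'|\gg\delta k$ if $c$ is small. By Lemma~\ref{lem:count}(a), the left side of \eqref{eq:cheb} is then $\gg\delta kE\log n$. The right side is $\ll k\log n+Ek\log Q$. Hence
\[
1\ll\frac{\log E}{E}+c,
\]
which is false once $A$ is large and $c$ is small. We fix such $A$ and $c$.

\emph{Case 2: $E<A$.} Now $L\ll\log n$ and $Q\ll\log^2n$. Let $\J$ consist of the integers in $(n-k,n-3]$ that are coprime to $\ell$ and to all primes up to $3A$. Inclusion--exclusion over this bounded number of primes gives $|\J|\gg k$ and $R(p^i)\le|\J|/\varphi(p^i)+O(1)$.

By Lemma~\ref{lem:count}(b), the right side of \eqref{eq:cheb} is at most $|\J|(\log n+O(\log\log n))$. By \eqref{eq:deleted} and Lemma~\ref{lem:count}(a), the left side is at least $|\J|(L-O(\log\log n))$. Thus $L\le\log n+O(\log\log n)$. For large enough $C$, this contradicts the assumption that $a$ is large.
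\end{proof}

\subsection{Excluding the Remaining Degrees}
For small shifts we use prime values of $m_j$ in place of Lemma~\ref{lem:prime}. Let $a$ be small and let $n/2<j\le n$. Then $w\le(\log n)^C$ and
\begin{equation}\label{eq:small}
j<m_j\le2n(\log n)^C,\qquad\text{and}\qquad m_j>2j\ \text{ if }w\ge3.
\end{equation}
The lower bounds hold because $a\ge1$ if $w=1$, while $m_j\ge w(j-n/10)$ in general. By Lemma~\ref{lem:cycle}, $G_{n,a}$ contains a $j$-cycle whenever $m_j$ is prime. The Siegel--Walfisz theorem counts these $j$ asymptotically in every subinterval of $(n/2,n]$ of length $n/(\log n)^{O(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
Suppose that $P_{n,a}$ has a factor $g$ of degree $1\le k\le n/2$. By Proposition~\ref{prop:degree}, $k>n/L^2$. If $a$ is small, there is a $j\in(n-k,n]$ with $m_j$ prime. The resulting $j$-cycle is longer than both $k$ and $n-k$, which is impossible.

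Let $a$ be large, and take $j$ and $\fp$ from Lemma~\ref{lem:prime}, with $\ell=2$. Since $p>2k>n^{2/3}$, the prime $\fp$ is unramified over $\Q$, and $j$ is the last jump. As $p^2>n$, at most one jump $i$ has $\fp^2\mid\fa_i$. Hence
\[
V_t\le E+t/p<p\qquad(0\le t\le n).
\]
Only $n-j<k$ roots of $P_{n,a}$ are units, so $g$ has a root of valuation $\lambda>0$. The denominator of $\lambda$ is at most $k$. An edge joining two jumps has length divisible by $p$ and height less than $p$, so its slope has denominator at least $p$. Thus $\lambda=V_t/t$, where $t$ is the jump at which the first edge ends. It follows that $t\le kV_t\le kE+t/2$, so $t\le2Ek$.

Suppose that $t=j$. Then $Q\le4E$, and so $V_j\le E+Q/2\le3E$. The divisor $\gcd(j,V_j)$ of $j$ is at least $j/k>Q-1$, which contradicts (i).

Suppose that $t<j$. Then $p$ divides the positive integer $j-t>n-3Ek$, so (iii) gives $\fp^2\mid\fa_j$. All earlier jumps therefore have height one. If $s\le p$ is the first jump, this gives $\lambda=1/s$, and hence $s\le k$. Now $p$ divides the positive integer $j-s>n-2k$, which contradicts (ii).
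\end{proof}

\section{Primitivity of \texorpdfstring{$G_{n,a}$}{G(n,a)}}\label{sec:prim}

We next pass from transitivity to the alternating group.

\begin{theorem}\label{thm:prim}
Under \eqref{H}, the group $G_{n,a}$ is primitive and contains $A_n$.
\end{theorem}

We use a theorem of Jones \cite[Corollary~1.3]{jones}, which rests on the classification of finite simple groups: \emph{a primitive subgroup of $S_n$ containing a nontrivial cycle with at least three fixed points contains $A_n$.} Blocks are ruled out by the following observation.

\begin{lemma}\label{lem:blocks}
If a transitive group has blocks of size $b$ and contains a $j$-cycle with $j>b$, then $b\mid j$.
\end{lemma}

\begin{proof}
A block containing a fixed point of the cycle is stable under the cycle. If it met the support, it would contain all $j$ points of the support. Hence the support is a union of blocks.
\end{proof}

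\begin{proof}[Proof of Theorem~\ref{thm:prim}]
The group is transitive by Theorem~\ref{thm:irr}.

\emph{Large shifts.} Let $\ell$ be any prime, and apply Lemma~\ref{lem:prime} with $k=\lfloor n/2\rfloor$. Here $\Pi(2k)$ is the set of all primes up to $n$, and $Q-1<2$. So $p>n$, and $j$ has no prime factor up to $3E$, which makes it coprime to $v_\fp(\fa_j)$. Lemma~\ref{lem:cycle} gives a $j$-cycle with $n/2<j\le n-3$ and $\ell\nmid j$. By Lemma~\ref{lem:blocks}, no proper block has size divisible by $\ell$. Since $\ell$ was arbitrary, the group is primitive, and Jones's theorem applies.

\emph{Small shifts.} There are $\gg n/\log n$ integers $j\in(n/2,n-3]$ with $m_j$ prime, and each gives a $j$-cycle. It therefore suffices to prove primitivity. Suppose that there are blocks of size $b$ with $1<b<n$. Then $b$ divides all these $j$. Hence $b\ll\log n$, and all these primes $m_j$ are congruent to $u$ modulo $bw$. The Siegel--Walfisz theorem forces $\varphi(bw)=\varphi(w)$. Thus $b=2$ and $w$ is odd, and then $u$ is odd too. It remains to find a nontrivial cycle of odd length.

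Choose $j\in(0.9n,n)$ with $m_j=2p$ for a prime $p$. Then $j$ is odd and $p>j/2>n-j$. If $p>j$, Lemma~\ref{lem:cycle} gives a $j$-cycle.

Otherwise $w=1$ by \eqref{eq:small}, and $1\le a\le p$. The polygon at $p$ then has an edge of length $p$ and slope $1/p$, and its other edges are shorter than $p$. As in \cite[\S3.1]{W}, the local Galois group has an element of order $p$. This element fixes the roots belonging to the shorter edges, so it is a $p$-cycle. In both cases Lemma~\ref{lem:blocks} excludes $b=2$.
\end{proof}

\section{From \texorpdfstring{$A_n$}{An} to \texorpdfstring{$S_n$}{Sn}}\label{sec:disc}

Theorem~\ref{thm:uniform} will follow from Theorem~\ref{thm:prim} and the next statement.

\begin{theorem}\label{thm:disc}
Assume \eqref{H}. If $a$ is irrational, assume also that $n$ is large in terms of the coset $a+\Z$. Then $v_\fp(\Disc P_{n,a})$ is odd for some $\fp$ with $p>n^{1/3}$.
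\end{theorem}

We first compute the valuation. We then treat irrational, large rational and small shifts in turn.

\subsection{The Valuation of the Discriminant}

\begin{lemma}\label{lem:discval}
Suppose that $v_\fp(a)=0$, and that the function $j\mapsto V_j-jV_n/(n+1)$ on $\{0,\dots,n\}$ attains its maximum at a single point $t$. Then
\[
v_\fp(\Disc P_{n,a})=(t-1)V_t+(t+n)(V_n-V_t).
\]
\end{lemma}

\begin{proof}
The relation $b_{j-1}=(a+j)b_j$ gives $xP_{n,a}'+(a-x)P_{n,a}=ab_0-x^{n+1}$. Hence every root $\alpha$ satisfies
\[
\alpha P_{n,a}'(\alpha)=ab_0-\alpha^{n+1},\qquad\text{where }v_\fp(ab_0)=V_n.
\]
By hypothesis, $t$ roots have valuation greater than $V_n/(n+1)$, and their valuations sum to $V_t$. For these, $v_\fp(P_{n,a}'(\alpha))=V_n-v_\fp(\alpha)$. The other roots have valuation less than $V_n/(n+1)$, with sum $V_n-V_t$. For these, $v_\fp(P_{n,a}'(\alpha))=nv_\fp(\alpha)$. Summing over all roots gives the formula.
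\end{proof}

\begin{corollary}\label{cor:even}
If $j$ is an even jump at $\fp$, with $p>\max(j,n-j)$ and $v_\fp(\fa_j)$ odd, then $v_\fp(\Disc P_{n,a})$ is odd.
\end{corollary}

\begin{proof}
Here $v_\fp(a)=0$ and $j$ is the only jump. Thus $t=j$, and the valuation is $(j-1)v_\fp(\fa_j)$.
\end{proof}

\subsection{Irrational Shifts}
For $a$ of high degree, it is not known that $\fa_j$ is often squarefree. We avoid this difficulty by showing that the squarefree parts of the numbers $a+j$ lie in a set of density zero.

\begin{proof}[Proof of Theorem~\ref{thm:disc} for irrational $a$]
In this proof, all implied constants and $o$-terms depend only on the coset $a+\Z$. This coset determines $\fd$, $D$ and the set of all $\fa_j$.

For $j\in\Z$, let $\fb_j$ be the product of the primes dividing $\fa_j$ to an odd power. Fix integral representatives of the ideal classes. We can write
\[
a+j=\beta_j\gamma_j^2,\qquad(\beta_j)=\fb_j\,\fd\,\mathfrak r_j^2,
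\]
where $\gamma_j\in K^\times$ and $\mathfrak r_j$ is one of the representatives. After multiplying $\beta_j$ by the square of a unit, we may assume that its conjugates are all $\ll(\Nm\fb_j)^{1/d}$. The $\beta_j$ with $\Nm\fb_j\le Y$ are then points of the lattice $\mathcal O_K$ in a ball of volume $O(Y)$. Note that $\beta_j$ determines $\fb_j$.

Call an odd prime $q$ \emph{good} if it splits completely in $K$ and is coprime to $D$, to $\fd$ and to the representatives. The good primes have positive density.

\emph{Step 1: only $o(Y)$ distinct elements $\beta_j$ have $\Nm\fb_j\le Y$.} Let $q$ be good. Since $d\ge2$, there are distinct primes $\fq,\fq'$ above $q$. Choose $j_q$ with $\fq\mid\fa_{j_q}$. By \eqref{eq:D}, $\fq'\nmid\fa_{j_q}$.

If $\fq\mid\beta_j$, then $j\equiv j_q\pmod q$. In that case $\beta_j$ is a unit at $\fq'$, with the same quadratic character as $a+j_q$. So the $\beta_j$ avoid $(q-1)/2$ of the $q^2$ classes modulo $\fq\fq'$. By the Chinese remainder theorem, their upper density in $\mathcal O_K$ is at most
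\[
\prod_{q\text{ good}}\Bigl(1-\frac{q-1}{2q^2}\Bigr)=0.
\]

\emph{Step 2: a given $\beta$, with associated ideal $\fb$, equals $\beta_j$ for $\ll1+(n/\Nm\fb)^{2/3}$ indices $1\le j\le n$.} Let $m$ be the least positive integer in $\fb$. It is squarefree, and $m\gg\Nm\fb$ by \eqref{eq:D}. If $j_1$ is one of the indices, all of them have the form $j_1+mt$, with $t$ in an interval of length $Z=1+n/m$.

Let $q$ be good. If $q\nmid m$, take any $\fq$ above $q$. Modulo $\fq$, the nonconstant linear function $a+j_1+mt$ of $t$ must vanish or have the quadratic character of $\beta$. If $q\mid m$, take the prime $\fq\mid\fb$ above $q$, and argue in the same way with $(a+j_1+mt)/q$ and $\beta/q$. In both cases $t$ lies in at most $(q+1)/2$ classes modulo $q$. By the large sieve, the number of $t$ is
\[
\ll\frac{Z}{1+\#\{q\le\sqrt Z:q\text{ good}\}}\ll Z^{2/3}.
\]

\emph{Step 3: conclusion.} Summing Step 2 over dyadic ranges of $\Nm\fb$ gives
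\[
\#\{1\le j\le n:\Nm\fb_j\le\varepsilon n\}\ll\varepsilon^{1/3}n\qquad(0<\varepsilon\le1).
\]
In particular, the negative values of $\log(\Nm\fb_j/n)$ have sum $O(n)$. For fixed $\varepsilon$ and $T$, Steps 1 and 2 show that only $o(n)$ indices satisfy $\varepsilon n<\Nm\fb_j\le Tn$. Hence, for each fixed $T$, all but $o(n)$ indices satisfy $\Nm\fb_j>Tn$. Therefore
\[
\frac1n\sum_{\substack{1\le j\le n\\ j\text{ even}}}\log\frac{\Nm\fb_j}{n}\longrightarrow\infty.
\]
If all prime factors of these $\fb_j$ had $p\le n$, then Lemma~\ref{lem:count}(b), with $D$ now fixed, would give
\[
\sum_{\substack{1\le j\le n\\ j\text{ even}}}\log\Nm\fb_j\le O(n)+\sum_{p\le n}\Bigl(\frac n{2p}+1\Bigr)\nu_p\log p\le\frac n2\log n+O(n).
\]
This is a contradiction. So one of these $\fb_j$ has a prime factor with $p>n$, and Corollary~\ref{cor:even} applies.
\end{proof}

\subsection{Large Rational Shifts}
For rational shifts the corresponding question concerns squares in arithmetic progressions. We use the following case of the main result of \cite{AP}.

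\begin{theorem}[\cite{AP}]\label{thm:AP}
Fix $A'>0$, and let $k$ be large in terms of $A'$. Take a $k$-term arithmetic progression of positive integers whose first term is coprime to its difference, and omit at most $A'k/\log k$ terms. If the product of the remaining terms is a square times a $k$-smooth integer, then all the remaining terms are $k$-smooth.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:disc} for large rational $a$]
The numbers $m_j/\gcd(u,2)$, for even $j\in(n/2,n]$, form such a progression. Its length is $k=n/4+O(1)$, and each term has logarithm $L+O(1)$. By Corollary~\ref{cor:even}, we may suppose that no prime $p>n$ divides a term to an odd power.

Omit the terms divisible by a prime in $(k,n]$. There are at most $\pi(n)$ of these, so by Theorem~\ref{thm:AP} the remaining terms are $k$-smooth. For each $p\le k$, also omit a term of maximal $p$-adic valuation. The product of the surviving terms divides $(k-1)!$. Hence
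\[
\bigl(k-O(k/\log k)\bigr)\bigl(L-O(1)\bigr)\le k\log k.
\]
This gives $L\le\log n+O(1)$, contrary to the assumption that $a$ is large.
\end{proof}

\subsection{Small Shifts}
We need a special case of the equidistribution estimate of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite[\S1.3]{MRSTT}. For a smooth $1$-periodic function $W$, an interval $I\subseteq[Y,2Y]$ and $0<Z\le Y^3$, it states that
\begin{equation}\label{eq:equi}
\sum_{p\in I}W(Z/p)=\int_IW(Z/x)\frac{dx}{\log x}+O_W\Bigl(\frac{Y}{\log^2Y}\Bigr).
\end{equation}
Suppose that $I$ has length $\gg Y$ and that $Z/x$ varies by at least $1$ on $I$. Then \eqref{eq:equi} shows that $Z/p$ lies in any fixed arc modulo $1$ for $\gg Y/\log Y$ primes $p\in I$.

\begin{proof}[Proof of Theorem~\ref{thm:disc} for small $a$]
If $u$ is odd, the Siegel--Walfisz theorem gives an even $j\in(n/2,n]$ for which $m_j=p$ is prime. If $u$ is even, it gives an even $j\in(n/2,n]$ with $m_j=2p$. We have $p>j$ if $u$ is odd or $w\ge3$, by \eqref{eq:small}, and also if $a>n$. Corollary~\ref{cor:even} settles these cases. It remains to treat even integers $a$ with $2\le a\le n$. Put $N=a+n$.

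\emph{Case 1: $a>2\sqrt N$.} On the interval $(a/2,a)$, the function $N/(2x)$ varies by $N/(2a)\ge1$. By \eqref{eq:equi}, this interval contains a prime $p\nmid n+1$ with $\lfloor N/p\rfloor$ even. Then $p\nmid a$ and $p^2>N$. The jumps are $2p-a,\,3p-a,\,\dots,\,\lfloor N/p\rfloor p-a$, each of height one. Their number $V_n$ is odd, and the first and last of them are even.

The function in Lemma~\ref{lem:discval} vanishes at $0$ and decreases between jumps. It is positive at the first jump $s=2p-a$, because $sV_n\le s+(V_n-1)p\le n$. Its values at the jumps form a progression with difference $1-pV_n/(n+1)\ne0$. So it has a unique maximum $t$, which is the first or the last jump. In either case $t$ is even, $V_t$ is odd and $V_n-V_t$ is even. The valuation of the discriminant is therefore odd.

\emph{Case 2: $a\le2\sqrt N$.} Choose $\kappa\in\{1,2\}$ with $\kappa+n$ odd. On the interval defined by
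\[
\kappa+0.6<N/x^2<\kappa+0.9
\]
we have $a/x<4$. Take a subinterval $I$ of length $\gg\sqrt N$ on which $a/x$ is never an integer. By \eqref{eq:equi} with $Z=N/2$, there are primes $p\in I$ with fractional part $\{N/p\}\in(0.6,0.9)$ and with $\lfloor N/p\rfloor$ of either parity.

For such a prime, $p\nmid a$, $a<p^2$ and $N<p^3$. With $y=a+j$ we have $V_j=\lfloor y/p\rfloor+\lfloor y/p^2\rfloor-\lfloor a/p\rfloor$. Write $V_n/(n+1)=1/p+\eta$. Then
\[
\eta(n+1)=\kappa+\{a/p\}-\{N/p\}-1/p\in(0,\kappa+0.4).
\]
Since $N/(n+1)\to1$, it follows that $0<\eta p^2<1$. Up to an additive constant, the function in Lemma~\ref{lem:discval} is
\[
\lfloor y/p^2\rfloor-\{y/p\}-\eta y.
\]
For $ip^2\le y<(i+1)p^2$ this is at most $i(1-\eta p^2)$, with equality only at $y=ip^2$. The unique maximum is thus at $t=\kappa p^2-a$, where
\[
V_t=\kappa(p+1)-\lfloor a/p\rfloor,\qquad V_n-V_t=\lfloor N/p\rfloor-\kappa p.
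\]
As $t\equiv\kappa\pmod2$ and $\kappa+n$ is odd, we obtain
\[
v_p(\Disc P_{n,a})\equiv(\kappa-1)\lfloor a/p\rfloor+\kappa+\lfloor N/p\rfloor\pmod2.
\]
The number $\lfloor a/p\rfloor$ is constant on $I$. One of the two parities of $\lfloor N/p\rfloor$ therefore makes the valuation odd.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed} and~\ref{thm:uniform}]
Let $K$ now be any number field, and let $a\in K$. The field $K_0=\Q(a)$ is one of finitely many subfields of $K$. For suitable $c$ and $n_0$, the assumptions of Theorem~\ref{thm:uniform} therefore imply \eqref{H} over $K_0$.

By Theorem~\ref{thm:prim}, $\Gal(P_{n,a}/K)$ meets $A_n$ in a subgroup of index at most $[K:K_0]<n$. For $n\ge5$, the only such subgroup is $A_n$ itself. This proves (i). For large $n$, the prime supplied by Theorem~\ref{thm:disc} is unramified in $K$, so the discriminant is not a square in $K$. This proves (ii) and (iii).

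A fixed $a\notin\{0,-1,-2,\dots\}$ satisfies all the assumptions once $n$ is large, which gives Theorem~\ref{thm:fixed}. Since a fixed rational shift is eventually small, Theorem~\ref{thm:AP} is not needed for this last deduction.
\end{proof}

\section{Arbitrary Heights under the \texorpdfstring{$abc$}{abc} Conjecture}\label{sec:abc}

In this section we assume the $abc$ conjecture and prove Theorem~\ref{thm:abc}. Let $a=u/w>0$. By the preceding sections we may assume that $L>n^c$. We have $\log m_j=L+O(1)$ for $n/2<j\le n$.

Let $\pw(m)$ be the product of the prime powers $p^e\parallel m$ with $e\ge2$, so that $\pw(m)\le(m/\rad m)^2$. By \cite[Theorem~5]{granville}, the $abc$ conjecture implies
\[
\rad f(x,y)\gg_{f,\varepsilon}\max(|x|,|y|)^{\deg f-2-\varepsilon}
\]
for every integral binary form $f$ without repeated factors and all coprime $x,y$ with $f(x,y)\neq0$. Apply this to $f=\prod_{0\le i<s}(x+iy)$ at $(m_j,w)$. For each fixed $s$ and all large $n$, we get
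\begin{equation}\label{eq:abc}
\sum_{0\le i<s}\log\pw(m_{j+i})\le5L\qquad(1\le j\le n).
\end{equation}
Fix an integer $r\ge1600/c$. By \eqref{eq:abc}, the sum of $\log\pw(m_j)$ over any $y\ge r$ consecutive indices in $[1,n]$ is at most $10yL/r$.

\begin{lemma}\label{lem:abc1}
For large $n$, the polynomial $P_{n,a}$ has no factor of degree $k$ with $r\le k\le n/2$.
\end{lemma}

\begin{proof}
Suppose that $g$ is such a factor, and put $z=\max(2k,\sqrt L)$. Let $\mathcal P$ be the set of primes $p>z$ such that $p\parallel m_j$ for some $j\in(n-k,n]$. The primes up to $z$, counted once in each of these $m_j$ that they divide, contribute $O(k\log z+z)=o(kL)$ to $\sum\log m_j$. Hence
\begin{equation}\label{eq:P}
\sum_{p\in\mathcal P}\log p\ge0.9\,kL.
\end{equation}
No $p\in\mathcal P$ exceeds $n$, since Lemma~\ref{lem:cycle} would then give a cycle longer than $n-k$. Thus $kL\ll n$.

Let $p\in\mathcal P$. Fewer than $k$ roots of $P_{n,a}$ are units at $p$, so $g$ has a root of valuation at least $1/k$. Hence $V_t\ge t/k$ for some $t\ge1$. On the other hand, $V_t\le t/(p-1)+\max_{1\le i\le t}v_p(m_i)$. So there is an index $i=i(p)$ with
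\[
v_p(m_i)\ge i/(2k).
\]
Since $p>n^{c/2}$, we get $i\le J$, where $J=6kL/(c\log n)<n/2$.

Each prime with $i\le kL/(4\log n)$ divides the positive integer $j-i\le n$. There are at most $k+kL/(4\log n)$ such differences, so these primes contribute at most $0.3\,kL$ to \eqref{eq:P}. The other primes satisfy $v_p(m_i)\ge L/(8\log n)\ge2$. They contribute at most
\[
\frac{8\log n}{L}\sum_{1\le i\le J}\log\pw(m_i)\le\frac{480\,kL}{cr}\le0.3\,kL.
\]
This contradicts \eqref{eq:P}.
\end{proof}

\begin{lemma}\label{lem:abc2}
For large $n$, the polynomial $P_{n,a}$ has no root of degree less than $r$.
\end{lemma}

\begin{proof}
Fix an integer $I$ that is large in terms of $r$, and put $M=\lceil1.8I\rceil$. Consider the $I(I+1)/2$ points $(i,\beta)$ with $1\le i\le I$ and $e_i(\beta)=0$. They form a Galois-stable set, and $3I(I+1)<(M+1)(M+2)$. Hence some nonzero $B\in\Z[t,x]$ of total degree at most $M$ vanishes to order two at all of them. After removing a power of $x$, we may assume that $B(t,0)\ne0$. The polynomial $B$ does not depend on $n$ or $a$.

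Let $\alpha$ be a root of degree $k<r$. Then $w\alpha$ is an algebraic integer with conjugates $O(e^L)$. Thus $\xi=w^MB(a+n,\alpha)$ is an algebraic integer with conjugates $O(e^{ML})$. For every prime $p\mid m_{n-i}$ we have
\begin{equation}\label{eq:cong}
a+n\equiv i,\qquad P_{n,a}\equiv i!\,x^{n-i}e_i(x)\pmod p.
\end{equation}
Suppose that $1\le i\le I<p$ and that $p$ does not divide the norm of $w\alpha$. Since $e_i$ is separable modulo $p$, every conjugate of $\alpha$ in $\overline{\Q}_p$ is congruent modulo $p$ to a root of $e_i$. Therefore $p^2\mid\xi$.

By \eqref{eq:abc} with $s=I$, the logarithms of these primes sum to at least $(I-5-k)L-O(1)$. As $2(I-5-r)>M$, the norm of $\xi$ is too small to be nonzero. Hence $B(a+n,\alpha)=0$.

Now fix six consecutive integers $i>M$ with $B(i,0)\ne0$. By Schur's theorem $e_i$ is irreducible, so $B(i,x)$ and $i!\,xe_i(x)$ have a nonzero resultant. By \eqref{eq:cong}, every prime factor of $m_{n-i}$ divides this fixed integer. Thus $\log\pw(m_{n-i})\ge L-O(1)$ for all six values of $i$, which contradicts \eqref{eq:abc}.
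\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abc}]
By Lemmas~\ref{lem:abc1} and~\ref{lem:abc2}, $P_{n,a}$ is irreducible. On average over $j\in(n/2,n-3]$, the product of the primes $p\le n$ dividing $m_j$ has logarithm $O(\log n)=o(L)$, and $\pw(m_j)$ has logarithm at most $10L/r$. So for at least nine tenths of these $j$, there is a prime $p>n$ with $p\parallel m_j$. Lemma~\ref{lem:cycle} gives a $j$-cycle for each of them.

No integer $b\ge2$ divides all these $j$. By Lemma~\ref{lem:blocks} the group is primitive, and by Jones's theorem it contains $A_n$. One of these $j$ is even, so the group is $S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} \emph{A conjecture of Erd\H{o}s on products of terms in arithmetic progression}, preprint, arXiv:2612.26206 (2026).

\bibitem{BB} L. Bary-Soroker and O. Ben-Porath, \emph{On the Galois theory of generalized Laguerre polynomials and trimmed exponential}, Acta Arith. 200 (2021); arXiv:2008.05165.

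\bibitem{coleman} R. F. Coleman, \emph{On the Galois groups of the exponential Taylor polynomials}, Enseign. Math. 33 (1987), 183--189.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, \emph{The product of consecutive integers is never a power}, Illinois J. Math. 19 (1975), 292--301.

\bibitem{FL} M. Filaseta and T.-Y. Lam, \emph{On the irreducibility of the generalized Laguerre polynomials}, Acta Arith. 105 (2002), 177--182.

\bibitem{granville} A. Granville, \emph{$ABC$ allows us to count squarefrees}, Int. Math. Res. Not. 1998, no.~19, 991--1009.

\bibitem{hajir} F. Hajir, \emph{On the Galois group of generalized Laguerre polynomials}, J. Th\'eor. Nombres Bordeaux 17 (2005), 517--525.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{jones} G. A. Jones, \emph{Primitive permutation groups containing a cycle}, Bull. Aust. Math. Soc. 89 (2014), 159--165.

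\bibitem{MZ} T. Matala-aho and W. Zudilin, \emph{Euler's factorial series and global relations}, J. Number Theory 186 (2018), 202--210.

\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Singmaster's conjecture in the interior of Pascal's triangle}, Q. J. Math. 73 (2022), 1137--1177; arXiv:2106.03335.

\bibitem{schur} I. Schur, \emph{Gleichungen ohne Affekt}, Sitzungsber. Preuss. Akad. Wiss. Phys.-Math. Kl. (1930), 443--449.

\bibitem{ST} T. N. Shorey and R. Tijdeman, \emph{Generalizations of some irreducibility results by Schur}, Acta Arith. 145 (2010), 341--371.

\bibitem{W} S. Weinbaum, \emph{Galois groups of shifted exponential polynomials}, arXiv:2610.26873 (2026).

\end{thebibliography}

\end{document}
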